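# Short proofs of the structure theorems for Hilbert bimodules with involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weaver showed that a local Hilbert ∗-bimodule comes from a real Hilbert bundle when the algebra is commutative, and is a direct sum of ideals in the W\* setting. We give short, independent, self-contained proofs of both statements. Both start from the observation that his reality condition is the symmetry of the bilinear form. We also construct his W\* completion without using self-dual modules.

## 1. Statements and comparison with earlier proofs

### Definitions

We follow Weaver [W]. A *pre-Hilbert ∗-bimodule* over a pre-C\*-algebra $A$ is an $A$-bimodule $E$ with an antilinear involution and a complex bilinear form $E\times E\to A$ satisfying
$$\langle ax,y\rangle=a\langle x,y\rangle,\qquad \langle xa,y\rangle=\langle x,ay\rangle,\qquad \langle x,ya\rangle=\langle x,y\rangle a,$$
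$$\langle x,y\rangle^*=\langle y^*,x^*\rangle,\qquad (ax)^*=x^*a^*,\qquad \langle x,x^*\rangle\ge0 .$$
Put $\|x\|^2=\max(\|\langle x,x^*\rangle\|,\|\langle x^*,x\rangle\|)$. If $A$ is a C\*-algebra and this is a complete norm, $E$ is a *Hilbert ∗-bimodule*. A unit of $A$ is not assumed to act as the identity.

Let $E$ be a Hilbert ∗-bimodule over a von Neumann algebra $M$. Its *∗-weak topology* is the weakest making all maps $\langle\cdot,y\rangle$ and $\langle y,\cdot\rangle$ continuous, where $M$ has the ultraweak topology. This topology is Hausdorff, and by the axioms the maps $x\mapsto ax,\ xa,\ x^*$ are continuous. The *center* of $E$ is
$$Z=\{z\in E: az=za\text{ for all }a\in M\}.$$
We call $E$:

- *dual* if its unit ball is ∗-weakly compact;
- *normal* if $a\mapsto ax$ is ultraweak-to-∗-weak continuous on bounded sets, for each $x$;
- *W\** if it is dual and normal;
- *centered* if the span of $MZ$ is ∗-weakly dense;
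- *local* if it is centered and $\langle z,w\rangle$ is self-adjoint for all self-adjoint $z,w\in Z$.

For central projections $p_i\in M$, let $\bigoplus p_iM$ consist of the families $(a_i)$ with $a_i\in p_iM$ for which $\sum a_i^*a_i$ and $\sum a_ia_i^*$ have bounded finite partial sums. The actions and the involution are coordinatewise, and $\langle a,b\rangle=\sum a_ib_i$. This sum converges ultraweakly, being the product of a bounded row and a bounded column.

### The theorems

The central result of [W] is the structure theorem, which has a commutative form and a W\* form.

**Theorem A** ([W, Theorem 11]). *Let $E$ be a Hilbert ∗-bimodule over $C_0(X)$ in which inner products of self-adjoint elements are self-adjoint. Then $E$ is isomorphic to the complexification of $S_0(B)$, the space of continuous sections vanishing at infinity of a Fell bundle $B$ of real Hilbert spaces over $X$.*

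**Theorem B** ([W, Theorem 19]). *Let $E$ be a local, dual Hilbert ∗-bimodule over a von Neumann algebra $M$. Then $E\cong\bigoplus p_iM$ for some central projections $p_i$.*

Weaver also assumes normality in Theorem B, which we do not need. His orthogonal complement theorem [W, Theorem 18] will be a corollary. His completion theorem [W, Theorem 16] is proved separately in Section 4.

### Previous work

I know of no proofs of these theorems other than Weaver's. Without an involution, the bundle representation is due to Takahashi [T], and orthonormal bases in modules go back to Kaplansky [K] and Paschke [P]. Centered modules were introduced by Sauvageot [Sa] and Skeide [Sk].

Paschke's basis theorem does not directly give Theorem B. The module $E$ need not be complete in either one-sided norm, and the basis must be central and self-adjoint.

### What is new

1. **Theorem A.** The bulk of Weaver's proof shows that $ax=xa$. It uses a compactification, square roots, and two rounds of pointwise computations. We replace all of this by the one-line identity (1). Weaver then quotes [T]; we include the bundle construction, by the classical method of [F, T].

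2. **Theorem B.** Weaver's proof follows the chain
$$\text{[T]}\ \Rightarrow\ \text{Theorem 11}\ \Rightarrow\ \text{Theorem 18}\ \Rightarrow\ \text{Theorem 19},$$
and identifies the result using Theorem 16, which rests on [P]. It includes a Gram–Schmidt process with noninvertible denominators and a net of projections onto finitely generated submodules. We keep only the classical choice of a maximal orthogonal family. The symmetry identity (2) lets one set of coefficients serve both inner products, and Bessel's inequality and compactness finish the proof. None of the preceding theorems is used.

### Reality is symmetry

For self-adjoint $x,y$ we have $\langle x,y\rangle^*=\langle y,x\rangle$. A subspace closed under the involution is spanned by its self-adjoint elements. Hence, on any such subspace:

> Inner products of self-adjoint elements are self-adjoint if and only if $\langle x,y\rangle=\langle y,x\rangle$ for all $x,y$.

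## 2. Proof of Theorem A

The form is symmetric and the algebra is commutative, so
$$\langle ax,y\rangle=a\langle x,y\rangle=\langle y,x\rangle a=\langle y,xa\rangle=\langle xa,y\rangle. \tag{1}$$
Taking $y=(ax-xa)^*$ and using symmetry gives $ax=xa$. Thus $V=E_{sa}$ is a complete module over $C_0(X,\mathbb R)$, and $E=V\oplus iV$.

What remains is the standard passage from a module to a bundle. Recall that a Fell bundle of real Hilbert spaces is a Hausdorff space $B$ with a continuous open surjection $\pi:B\to X$ whose fibers are real Hilbert spaces. The norm, addition and scalar multiplication must be continuous, and $b_\alpha\to0_t$ must hold whenever $\pi(b_\alpha)\to t$ and $\|b_\alpha\|\to0$.

**The bundle.** Let $H_t$ be the Hausdorff completion of $V$ for the real form $\langle v,w\rangle(t)$, and let $v(t)\in H_t$ be the class of $v$. Then $\|v\|=\sup_t\|v(t)\|$. Also $(fv)(t)=f(t)v(t)$, since both sides have the same inner product with every $w(t)$.

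Give $B=\bigsqcup_t H_t$ the weakest topology making the projection $\pi$ and all the functions
$$d_v(b)=\|b-v(\pi b)\|\qquad(v\in V)$$
continuous. These maps separate points, so $B$ is Hausdorff. The norm is $d_0$. Each $v(\cdot)$ lies in $S_0(B)$, because $d_w(v(t))=\langle v-w,v-w\rangle(t)^{1/2}$ belongs to $C_0(X)$.

For a given $b$ we can make $d_v(b)$ arbitrarily small, and for all $c\in B$,
$$\big|\,d_w(c)-\|(v-w)(\pi c)\|\,\big|\le d_v(c).$$
Hence the tubes $\{c:\pi c\in O,\ d_v(c)<\varepsilon\}$, with $O$ open, form a base. A tube projects onto $O$, so $\pi$ is open.

The same inequality shows that $b_\alpha\to b$ provided $\pi b_\alpha\to\pi b$ and, for each $\varepsilon>0$, some $v$ satisfies $d_v(b)<\varepsilon$ and eventually $d_v(b_\alpha)<\varepsilon$. With $v=0$ this gives the axiom on convergence to $0_t$. It also gives continuity of the operations, since
$$d_{v+w}(b+c)\le d_v(b)+d_w(c),\qquad d_{\lambda v}(\mu b)\le|\mu-\lambda|\,\|b\|+|\lambda|\,d_v(b).$$

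**Every section comes from $V$.** Let $s\in S_0(B)$ and $\varepsilon>0$. Cover the compact set $C=\{t:\|s(t)\|\ge\varepsilon\}$ by finitely many open sets $O_k$, on each of which $s$ is within $\varepsilon$ of some $v_k\in V$. Choose $f_k\in C_c(O_k)$ with $f_k\ge0$ and $\sum f_k\le1$, with equality on $C$. Then
$$s-\sum f_kv_k=\sum f_k(s-v_k)+\Big(1-\sum f_k\Big)s$$
has norm at most $\varepsilon$. As $V$ is complete, the isometry $V\to S_0(B)$ is onto. Its complexification preserves both actions, the involution and the form. ∎

## 3. Proof of Theorem B

The center $Z$ is closed under the involution, and $Z_{sa}$ is ∗-weakly closed. For $z,w\in Z$ and $a\in M$ we have
$$a\langle z,w\rangle=\langle z,aw\rangle=\langle z,w\rangle a,$$
so $\langle z,w\rangle$ is central. The form is symmetric on $Z$, so also $\langle z,aw\rangle=a\langle w,z\rangle=\langle aw,z\rangle$. Since $E$ is centered, it follows that
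$$\langle z,x\rangle=\langle x,z\rangle\qquad(z\in Z,\ x\in E). \tag{2}$$

By Zorn's lemma, choose a maximal set $\{e_i\}_{i\in I}$ of nonzero, pairwise orthogonal elements of $Z_{sa}$ such that each $p_i=\langle e_i,e_i\rangle$ is a projection. The $p_i$ are central. Moreover $e_i=p_ie_i$, because the difference is self-adjoint and has inner square zero. Define
$$Ux=(\langle e_i,x\rangle)_{i\in I}\in\prod_i p_iM .$$
This is a bimodule map because the $e_i$ are central, and it preserves the involution by (2). We show that it is an isomorphism onto $L=\bigoplus p_iM$.

For $a\in\prod p_iM$ and finite $J\subset I$, put $s_J=\sum_{i\in J}e_ia_i$. Then
$$\langle s_J^*,s_J\rangle=\sum_{i\in J}a_i^*a_i,\qquad \langle s_J,s_J^*\rangle=\sum_{i\in J}a_ia_i^*. \tag{3}$$

**$U$ maps into $L$.** For $a=Ux$ we have Bessel's inequality
$$0\le\langle(x-s_J)^*,x-s_J\rangle=\langle x^*,x\rangle-\sum_{i\in J}a_i^*a_i .$$
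Applied to $x^*$, it also bounds $\sum_{i\in J} a_ia_i^*$.

**$U$ is onto.** Let $a\in L$. By (3) the net $(s_J)$ is bounded, so it has a ∗-weak cluster point $s$. By (2),
$$\langle x,s\rangle=\sum_i\langle x,e_i\rangle a_i=\langle Ux,a\rangle\qquad(x\in E). \tag{4}$$
Taking $x=e_i$ gives $Us=a$.

**$U$ is injective.** First let $z\in Z_{sa}$, and construct $s$ as above from $a=Uz$. The $a_i$ are central and self-adjoint, so all $s_J$, and hence $s$, lie in $Z_{sa}$. Thus $r=z-s$ lies in $Z_{sa}$ and is orthogonal to every $e_i$.

Suppose $r\ne0$. Then $h=\langle r,r\rangle$ is central, positive and nonzero. Let $g(t)=t^{-1/2}$ for $t\ge\|h\|/2$, and $g(t)=0$ otherwise. The element $g(h)r\in Z_{sa}$ is orthogonal to every $e_i$, and its inner square $g(h)^2h$ is a nonzero projection. This contradicts maximality. So $z=s$, and (4) gives $\langle x,z\rangle=\langle Ux,Uz\rangle$ for all $x\in E$.

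Now suppose $Ux=0$. Then $\langle x,\cdot\rangle$ vanishes on $Z_{sa}$, hence on $ZM=MZ$, hence on $E$. In particular $\langle x,x^*\rangle=0$. Since $U(x^*)=0$ too, also $\langle x^*,x\rangle=0$. Thus $x=0$.

So $U$ is bijective, $s=U^{-1}a$, and (4) says that $U$ preserves the form. ∎

For $a=Ux$, the bounded net $(s_J)$ has $x$ as its only cluster point. By compactness,
$$x=\sum_i e_i\langle e_i,x\rangle\quad\text{∗-weakly}. \tag{5}$$
In particular the algebraic direct sum is ∗-weakly dense, in agreement with Weaver's description of $\bigoplus p_iM$ as a completion.

**Corollary** ([W, Theorem 18]). *Let $E$ be as in Theorem B, and let $F$ be a centered, ∗-weakly closed, self-adjoint sub-bimodule. There is another such sub-bimodule $F'$ with $\langle F,F'\rangle=\langle F',F\rangle=0$ and $E=F+F'$.*

*Proof.* The bimodule $F$ is local. It is also dual, since its own ∗-weak topology is coarser than the relative one. Choose a maximal family $\{e_i\}_{i\in I_0}$ for $F$, and extend it to a maximal family $\{e_i\}_{i\in I}$ for $E$.

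By (5), every element with coordinates supported in $I_0$ belongs to $F$. Conversely, subtracting from $x\in F$ its $I_0$-part leaves an element of $F$ with zero $I_0$-coordinates. This element vanishes, by injectivity for $F$. So $F$ consists exactly of the elements supported in $I_0$.

Take $F'=\{x:\langle e_i,x\rangle=0\text{ for all }i\in I_0\}$. It is ∗-weakly closed, and it is centered by (5). The other assertions are immediate in coordinates. ∎

## 4. The completion theorem

This section is not needed for Theorems A and B.

**Theorem C** ([W, Theorem 16]). *Let $A$ be an ultraweakly dense ∗-subalgebra of a von Neumann algebra $M$, and let $E$ be a pre-Hilbert ∗-bimodule over $A$. Assume:*

> **(N)** *If $a_\alpha\to0$ boundedly and ultraweakly in $A$, then $\langle xa_\alpha,y\rangle\to0$ ultraweakly for all $x,y\in E$.*

*Then $E$ modulo its null space embeds ∗-weakly densely in a W\* Hilbert ∗-bimodule over $M$. This bimodule is unique up to an isomorphism fixing $E$.*

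For existence we use Weaver's off-diagonal matrices, but let them act on Rieffel's induced Hilbert space [R]. This removes the need for self-dual modules.

Our uniqueness proof is longer than his, because it does not presuppose that every element of a completion is the limit of a *bounded* net from $E$. Its use of a norming element is suggested by Cadilhac's factorization of row-plus-column decompositions [C]. The removal of singular parts is a standard device; compare [H].

**Existence.** Let $M\subset B(H)$, with inner products linear in the second variable, and let $\bar A$ be the norm closure of $A$. Each matrix $[\langle x_i^*,x_j\rangle]$ is positive, because $\sum a_i^*\langle x_i^*,x_j\rangle a_j\ge0$ for all $a_i\in A$, and hence for all $a_i\in\bar A$. So
$$(x\otimes\xi\mid y\otimes\eta)=(\xi\mid\langle x^*,y\rangle\eta)$$
is a positive semidefinite form on $E\otimes H$. Let $K$ be its Hausdorff completion, and define $T_x:H\to K$ by $T_x\xi=x\otimes\xi$. Then $T_x^*T_y=\langle x^*,y\rangle$ and $T_{xa}=T_xa$.

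Let $A$ act on the left of $E\otimes H$. For $k\in E\otimes H$, the functional $\omega(a)=(k\mid ak)$ is bounded by (N), and
$$\|ak\|^2=\omega(a^*a)\le\|\omega\|\,\|a\|^2.$$
Cauchy–Schwarz then gives $\|\omega\|\le\|k\|\,\|\omega\|^{1/2}$, so $\|ak\|\le\|a\|\|k\|$. We obtain a ∗-representation $\rho$ of $\bar A$ on $K$, with $\rho(a)T_x=T_{ax}$ for $a\in A$.

Extend $\rho$ normally to $\bar A^{**}$. An element of the kernel of the canonical surjection $\bar A^{**}\to M$ is the weak\* limit of a bounded net in $A$, and that net tends to $0$ in $M$. By (N), $\rho$ annihilates this element. So $\rho$ extends to a normal, possibly nonunital, representation of $M$.

On $H\oplus K$, let $P$ be the projection onto $H$, and put
$$\phi(a)=\begin{pmatrix}a&0\\0&\rho(a)\end{pmatrix},\qquad \psi(x)=\begin{pmatrix}0&T_{x^*}^*\\T_x&0\end{pmatrix}.$$
Then $\psi$ is a ∗-preserving $A$-bimodule map, and $\psi(x)\psi(y)|_H=\langle x,y\rangle$.

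Let $\widehat E$ be the ultraweak closure of $\psi(E)$. By separate continuity of multiplication, $\widehat E$ is a self-adjoint $\phi(M)$-bimodule, and $\langle S,T\rangle=ST|_H$ takes values in $M$. Its elements are off-diagonal, so its bimodule norm is the operator norm. Its ∗-weak topology is coarser than the ultraweak topology. Hence $\widehat E$ is dual and normal, and $\psi(E)$ is ∗-weakly dense. Since $\psi$ preserves the form, its kernel is the null space of $E$.

**Uniqueness.** Divide out the null space, and let $F\supset E$ be any completion. It satisfies (N) over $M$, so the construction above represents $F$ isometrically on a space $H\oplus K_F$. Identify $F$ with its image, and write $\phi$ and $P$ as before.

Testing on elementary tensors shows that this representation is ∗-weak-to-ultraweak continuous on the unit ball. That ball is therefore ultraweakly compact, and $F$ is ultraweakly closed by the Krein–Šmulian theorem.

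It suffices to show that $E$ is ultraweakly dense in $F$. Indeed, $E\otimes H$ is then dense in $K_F$, so $K_F=K$. The two normal representations of $M$ agree on $A$, hence everywhere, and so $F=\widehat E$.

If $E$ is not ultraweakly dense, some ultraweakly continuous functional $f$ of norm one on $F$ vanishes on $E$. By compactness, $f(u)=1$ for some $u$ in the unit ball. Extend $f$ to a norm-one functional on $B(H\oplus K_F)$. Write the extension as $(\eta\mid\theta(\cdot)\xi)$, with $\theta$ a representation and $\xi,\eta$ unit vectors. Then $\theta(u)\xi=\eta$ and $\theta(u^*)\eta=\xi$. Every $x\in F$ equals $xP+Px$, so
$$f(x)=(\xi\mid\theta(u^*xP)\xi)+(\eta\mid\theta(Pxu^*)\eta)=\omega_1(\langle u^*,x\rangle)+\omega_2(\langle x,u^*\rangle), \tag{6}$$
where $\omega_1,\omega_2$ are positive functionals on $M$.

Split $\omega_k=\nu_k+\sigma_k$ into normal and singular parts. By Kaplansky's density theorem, choose positive contractions $b_\alpha\in M$ converging weak\* to the central projection of $M^{**}$ that supports the normal functionals. Then $b_\alpha\to1$ ultraweakly in $M$, and $\sigma_k(b_\alpha)\to0$.

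The contractions $c_\alpha=1-\phi(1-b_\alpha)$ tend strongly to $1$. So the elements $x_\alpha=c_\alpha xc_\alpha$ of $F$ tend ultraweakly to $x$. Moreover,
$$\langle u^*,x_\alpha\rangle=\langle u^*,c_\alpha x\rangle b_\alpha,\qquad \langle x_\alpha,u^*\rangle=b_\alpha\langle xc_\alpha,u^*\rangle .$$
Apply (6) to $x_\alpha$. The singular terms tend to zero by Cauchy–Schwarz, leaving
$$f(x)=\nu_1(\langle u^*,x\rangle)+\nu_2(\langle x,u^*\rangle).$$
Thus $f$ is ∗-weakly continuous. It vanishes on $E$, hence on $F$, contradicting $f(u)=1$. ∎
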